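\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathfrak{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\sat}{\mathrm{sat}}

\begin{document}
\title[Verification and bounds for the adjoint ideal]{Verification and coefficient bounds for the Gorenstein adjoint ideal of a curve}
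\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when an ideal lifted from characteristic $p$ is the Gorenstein adjoint ideal $\GG$ of a given curve over the rationals. We show that the criterion of B\"ohm, Decker, Laplagne, and Pfister can accept a wrong lift, and replace it by a single comparison of degrees for the square of the ideal. The new criterion applies to all reduced projective curves and does not require computing the delta invariant.

For an absolutely irreducible plane curve $F=0$ of degree $n$, we prove that $\GG$ is generated, up to saturation, by integer forms of norm at most $n^6\|F\|$, whatever the singularities are.

It follows that, for such curves, the modular algorithm needs no verification once the product of the primes has $O(n^2\log(n\|F\|))$ bits. The exponent of $\|F\|$ in the first bound and the factor $n^2$ in the second one are optimal.
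\end{abstract}
\maketitle

\section{Introduction}

Since the work of Brill and Noether, linear series on a singular plane curve have been constructed by means of adjoint curves. Gorenstein \cite{Gor} expressed the adjoint condition through the conductor. In this form it makes sense for any reduced curve $\Gamma\subset\PP^r$ and defines the \emph{Gorenstein adjoint ideal} $\GG=\GG(\Gamma)$. Computing this ideal is a standard first step in finding Riemann--Roch spaces and in parametrizing rational curves.

Over the rationals, the computation suffers from coefficient growth. B\"ohm, Decker, Laplagne, and Pfister \cite{BDLP} therefore compute $\GG(\Gamma_p)$ for a number of reductions $\Gamma_p$ of $\Gamma$ and lift the results to an ideal $I$ over $\QQ$ (see also \cite{BDFLP}). To decide whether $I=\GG$, they state a criterion \cite[Thm.~8.14, Rem.~8.16]{BDLP} for integral curves.\footnote{All references to \cite{BDLP} are to its arXiv version.} It involves the delta invariant $\delta(\Gamma)$, whose computation in characteristic zero they report to be the costliest part of the verification. As we will see in Example \ref{ex:wrong}, the criterion is not sufficient as stated: it accepts a wrong lift for a quartic with a tacnode.

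Our first result is a criterion which is sufficient and which dispenses with computing $\delta(\Gamma)$. If $I$ reduces to an ideal $I_p$ defining the same scheme as $\GG(\Gamma_p)$, then
\[
\deg\big(I^2+I(\Gamma)\big)\leq\deg\big(I_p^2+I(\Gamma_p)\big),
\]
with equality iff $I$ saturates to $\GG$ and $\delta(\Gamma)=\delta(\Gamma_p)$ (Theorem \ref{thm:verify}). This holds for all reduced curves in $\PP^r$. Since the test compares two ranks of one integer matrix, it may be omitted once the lift agrees with explicitly many modular results (Corollary \ref{cor:count}). The proof rests on Lipman's notion of a stable ideal \cite{Lip} and on the semicontinuity of $\delta$ (see \cite{CL,GP}). A related side condition on deformations of the conductor is the ring condition of de Jong and van Straten \cite{dJvS}.

One would like to know in advance how many primes are needed. This calls for a bound on the coefficients of adjoint curves. Bounds for bases of Riemann--Roch spaces of a plane curve $F=0$ were derived from Puiseux expansions by Coates \cite{Coa} and Schmidt \cite{Sch}. They involve a power of the norm $\|F\|$ whose exponent grows with the degree $n$. Our second result is that, for $F$ absolutely irreducible, the lattice of integer adjoint forms of degree $n-2$ has a basis with
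\[
\|G_i\|\leq n^6\,\|F\|
\]
(Theorem \ref{thm:size}). These forms generate $\GG$ up to saturation, and no exponent of $\|F\|$ smaller than $1$ works for all $n$. The main tool is the method of Soul\'e's vanishing theorem on arithmetic surfaces \cite{Sou}, which he used in \cite{Sou2} to bound successive minima with respect to $L^2$-norms. We apply it to the Fubini--Study metric, and show that the resulting $L^2$-norm controls the coefficients uniformly in the singularities.

Our third result removes the verification for these plane curves altogether. The lift is correct for \emph{any} set of primes with absolutely irreducible reduction whose product exceeds $(n^7\|F\|)^{125n^2}$ (Theorem \ref{thm:apriori}). The exponent cannot be lowered below $(n-1)^2$. For a different way of controlling reduction modulo $p$, via discriminants, see \cite{PR}. For non-planar curves, our bound on the number of primes depends on the size of the lift, and we do not prove a bound in terms of the input alone.

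Section \ref{sec:adjoint} contains the facts on adjoint ideals and their reductions which we need. The verification criterion is the subject of Section \ref{sec:verify}. We bound the coefficients of adjoint curves in Section \ref{sec:size}, and apply this to the modular algorithm in Section \ref{sec:modular}.

\section{Adjoint ideals and their reductions}\label{sec:adjoint}

Let $k$ be a perfect field and $S=k[X_0,\dots,X_r]$. By a \emph{curve} we mean a reduced closed subscheme $\Gamma\subset\PP^r_k$ of pure dimension one. We write $I(\Gamma)$ for its ideal and $\ol\Gamma$ for its normalization. For a point $P$ with local ring $A=\OO_{\Gamma,P}$, let $\ol A$ be the normalization of $A$, let $\mathcal C_P=\operatorname{Ann}(\ol A/A)$ be the conductor, and let $\delta_P=\dim_k\ol A/A$. Then $\delta(\Gamma)=\sum_P\delta_P$, and $\GG(\Gamma)\supset I(\Gamma)$ is the saturated ideal which induces $\mathcal C_P$ at every $P$. All these objects commute with extensions of $k$.

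Let $I\subset S$ be a homogeneous ideal defining a finite, possibly empty, subscheme of $\Gamma$. We write $\deg I$ for the degree of this subscheme, $\Delta(I)$ for its pullback to $\ol\Gamma$, and $I^\sat$ for the saturation of $I$. We call $I$ \emph{adjoint} if, for every $P$, the induced ideal $I_P\subset A$ is an ideal of $\ol A$. For saturated ideals and integral curves, this is the usual notion \cite[Thm.~3.3]{BDLP}. The ideal $\GG(\Gamma)$ is adjoint and contains every adjoint ideal.

We will repeatedly use the following standard facts. If $k$ is infinite, a general element $g\in I_P$ has minimal order on every branch at $P$, so that $g\ol A=I_P\ol A$. Moreover, for every $A$-submodule $M\subset\ol A$ of finite codimension,
\begin{equation}\label{eq:length}
\dim_k M/gM=\dim_k\ol A/g\ol A .
\end{equation}
Summing the right hand side over all $P$ gives $\deg\Delta(I)$.

\begin{lemma}\label{lem:square}
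With notation as above,
\[
\deg\big(I^2+I(\Gamma)\big)\leq 2\deg I+\delta(\Gamma),
\]
and equality holds iff $I$ is adjoint.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. Fix $P$, write $\mathfrak a=I_P$, and choose $g$ as above. By \eqref{eq:length},
\[
\dim\mathfrak a/g\mathfrak a=\dim\ol A/\mathfrak a\ol A=\delta_P+\dim A/\mathfrak a-\dim\mathfrak a\ol A/\mathfrak a.
\]
Since $g\mathfrak a\subset\mathfrak a^2\subset\mathfrak a$, we obtain
\[
\dim A/\mathfrak a^2=2\dim A/\mathfrak a+\delta_P-\dim\mathfrak a\ol A/\mathfrak a-\dim\mathfrak a^2/g\mathfrak a .
\]
Summation over $P$ gives the inequality, and equality forces $\mathfrak a=\mathfrak a\ol A$ at every point. Conversely, if $\mathfrak a=\mathfrak a\ol A=g\ol A$, then $\mathfrak a^2=g\mathfrak a$.
\end{proof}

Next, we turn to reduction modulo primes.

\begin{notation}\label{not:red}
For a polynomial $G$ with complex coefficients, $\|G\|$ is the Euclidean norm and $\|G\|_1$ the $\ell^1$-norm of its coefficient vector. If an ideal $K\subset\QQ[X_0,\dots,X_r]$ is given by a list of integer forms, then $K_p$ denotes the ideal generated by the reductions of these forms modulo $p$.

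Let $\Gamma\subset\PP^r_\QQ$ be a curve, defined as a scheme by integer forms $F_1,\dots,F_a$. A prime $p$ is \emph{admissible} if the reductions of the $F_l$ define a (reduced) curve $\Gamma_p$ of the same degree as $\Gamma$.
\end{notation}

All but finitely many primes are admissible. For such a prime, $\Gamma_p$ is the special fiber of the closure of $\Gamma$ over $\ZZ_{(p)}$. Indeed, this fiber is a closed subscheme of the reduced curve $\Gamma_p$ and has the same degree.

The first part of the next proposition is well known \cite{CL,GP}. We include the argument since it also yields the second part.

\begin{proposition}\label{prop:red}
Let $p$ be admissible. Then:
\begin{enumerate}
\item $\delta(\Gamma)\leq\delta(\Gamma_p)$, with equality for all but finitely many $p$.
\item If $\delta(\Gamma)=\delta(\Gamma_p)$, every integer form in $\GG(\Gamma)$ reduces to a form in $\GG(\Gamma_p)$, and $\deg\GG(\Gamma_p)\leq\deg\GG(\Gamma)$.
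\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal Y$ be the closure of $\Gamma$ over $\ZZ_{(p)}$, let $\nu:\mathcal Y'\to\mathcal Y$ be its normalization, which is finite, and set $\mathcal Q=\nu_*\OO_{\mathcal Y'}/\OO_{\mathcal Y}$. Since $\Gamma_p$ is reduced, the local rings of $\mathcal Y$ at the generic points of $\Gamma_p$ are discrete valuation rings with uniformizer $p$. So $\nu$ is an isomorphism over these points. The special fiber $\mathcal Y'_p$ is of pure dimension one, and has no embedded points since $\mathcal Y'$ is normal. Hence it is reduced, and finite and birational over $\Gamma_p$. This gives inclusions
\[
\OO_{\Gamma_p}\subset\nu_*\OO_{\mathcal Y'_p}\subset\ol{\OO_{\Gamma_p}}.
\]
By the first one, $\mathcal Q$ has no $p$-torsion. Its support is proper with finite fibers, hence finite over $\ZZ_{(p)}$. Thus $H^0(\mathcal Q)$ is free of rank $\delta(\Gamma)$. By the second inclusion,
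\begin{equation}\label{eq:Q}
\mathcal Q/p\mathcal Q\subset\ol{\OO_{\Gamma_p}}/\OO_{\Gamma_p}.
\end{equation}
So $\delta(\Gamma)\leq\delta(\Gamma_p)$, with equality iff $\mathcal Y'_p$ is smooth. The latter holds for almost all $p$ since $\ol\Gamma$ is smooth.

For (2), note that an integer form in $\GG(\Gamma)$ annihilates $\mathcal Q\otimes\QQ$, hence $\mathcal Q$, hence $\mathcal Q/p\mathcal Q$. Since \eqref{eq:Q} is now an equality, its reduction lies in $\GG(\Gamma_p)$. The integer forms in $\GG(\Gamma)_m$ constitute a direct summand of the group of all integer forms of degree $m$. Therefore $\dim\GG(\Gamma_p)_m\geq\dim\GG(\Gamma)_m$ for all $m$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $K\subset\QQ[X_0,\dots,X_r]$ be given by integer forms of degree at most $e$ and $\ell^1$-norm at most $B$, where $e,B\geq1$. Consider the primes $p$ for which $K_p$ defines a finite scheme. For each of them, $K$ defines a finite scheme and $\deg K\leq\deg K_p$. The product of those with $\deg K<\deg K_p$ is at most $B^{D}$, where $D=\binom{(r+1)e}{r}$.
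\end{lemma}

\begin{proof}
The graded piece of $K$ of degree $\mu$ is the row space of the integer matrix whose rows are the monomial multiples of degree $\mu$ of the generators. The reduction of this matrix gives the corresponding piece of $K_p$. Since ranks do not increase under reduction, the first claim follows.

Now let $\mu=(r+1)e-r$, so that the matrix has $D$ columns. Over both fields, the codimension of its row space is the degree of the ideal (compare \cite{Laz}). Indeed, the Koszul complex $\mathcal K_\bullet$ of the generators on $\PP^r$ is exact off a finite set, and $H^i(\mathcal K_i(\mu))=H^i(\mathcal K_{i+1}(\mu))=0$ for all $i\geq1$. Hence the ideal sheaf, twisted by $\mu$, has vanishing $H^1$, and all its global sections come from $\mathcal K_1(\mu)$.

It follows that every prime with $\deg K<\deg K_p$ divides a fixed nonzero minor of maximal size. By Hadamard's inequality, this minor is at most $B^D$ in absolute value.
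\end{proof}

\section{Verifying the lift}\label{sec:verify}

The theorem \cite[Thm.~8.14]{BDLP} concerns an integral curve $\Gamma$, a saturated ideal $I$ supported on its singular locus, a Gr\"obner basis $G$ of $I$, and a form $g\in I\setminus I(\Gamma)$ of degree $m$. It asserts that $I$ is adjoint if the following conditions hold:
\begin{enumerate}
\item $I(\Gamma)$ and $I(\Gamma_p)$ have the same leading monomials;
\item $G(p)$ is a Gr\"obner basis of an adjoint ideal of $\Gamma_p$;
\item $G$ reduces to $G(p)$;
\item away from the singularities of $\Gamma_p$, the reduction of $g$ cuts out a divisor of degree $m\deg\Gamma-\deg\langle G(p)\rangle-\delta(\Gamma)$;
\item $|mH-\Delta(I)|$ is nonspecial, where $H$ is a hyperplane section.
\end{enumerate}

\begin{example}\label{ex:wrong}
Let $N>1$ be a product of odd primes, set $U=Y+NX$, and let $\Gamma$ be defined by
\[
F=U^2Z^2-X^4-U^4 .
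\]
In every characteristic other than $2$, the only singularity is a tacnode at $(0:0:1)$, with branches $u=\pm x^2+\cdots$. So the curve is absolutely irreducible of genus one, with $\delta=2$ and Gorenstein adjoint ideal $\langle U,X^2\rangle$. Order the variables by $Y>X>Z$. For each $p\mid N$, the reduced Gr\"obner basis of $\GG(\Gamma_p)$ is $\{Y,X^2\}$, and lifting yields
\[
I=\langle Y,X^2\rangle .
\]
This ideal is saturated, contains $F$, and is supported at the singular point. Conditions (1)--(3) clearly hold. The form $g=X^2$ cuts out twice the points $(0:\pm1:1)$ away from the singularity, and $4=2\cdot4-2-2$. This is (4). Since $Y$ has order one on both branches, $\deg\Delta(I)=2$, and (5) follows. But $Y\notin\GG(\Gamma)$, so $I$ is not adjoint.
\end{example}

The proof in \cite{BDLP} applies semicontinuity to the sheaves $\OO(mH-\Delta(I))$. However, $\Delta(I_p)$ need not be the specialization of $\Delta(I)$: in the example, their degrees are $4$ and $2$. The local to global algorithm of \cite{BDLP} is not affected by this.

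\begin{theorem}\label{thm:verify}
Let $\Gamma\subset\PP^r_\QQ$ be as in Notation \ref{not:red}. Let $G_1,\dots,G_b$ be any integer forms, and set
\[
I=\langle F_1,\dots,F_a,G_1,\dots,G_b\rangle,\qquad J=\langle F_1,\dots,F_a,\;G_iG_j\mid i\leq j\rangle .
\]
Let $p$ be an admissible prime such that $I_p$ is an adjoint ideal of $\Gamma_p$. Then $\deg J\leq\deg J_p$. Furthermore:
\begin{enumerate}
\item Equality holds iff $I$ is adjoint, $\deg I=\deg I_p$, and $\delta(\Gamma)=\delta(\Gamma_p)$.
\item If $I_p^\sat=\GG(\Gamma_p)$, equality holds iff $I^\sat=\GG(\Gamma)$ and $\delta(\Gamma)=\delta(\Gamma_p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rank}, $I$ defines a finite subscheme of $\Gamma$, and $\deg I\leq\deg I_p$. Applying Lemma \ref{lem:square} over both fields, and using Proposition \ref{prop:red}(1), we get
\[
\deg J\leq2\deg I+\delta(\Gamma)\leq2\deg I_p+\delta(\Gamma_p)=\deg J_p .
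\]
The first inequality is an equality iff $I$ is adjoint. This proves (1).

Now suppose that $I_p^\sat=\GG(\Gamma_p)$. Both sides of the equivalence in (2) imply $\delta(\Gamma)=\delta(\Gamma_p)$, so we assume this. Then, by Proposition \ref{prop:red}(2),
\[
\deg I\leq\deg I_p=\deg\GG(\Gamma_p)\leq\deg\GG(\Gamma).
\]
If $\deg J=\deg J_p$, then $I\subset\GG(\Gamma)$ by (1), and the displayed inequality forces $I^\sat=\GG(\Gamma)$. Conversely, if $I^\sat=\GG(\Gamma)$, it shows that $\deg I=\deg I_p$, so that (1) applies.
\end{proof}

\begin{example}
In Example \ref{ex:wrong}, the affine ideal $\langle y,x^2\rangle^2$ has colength $6$. Modulo this ideal, the multiples of the equation are spanned by $2Nxy+N^2x^2$ and $N^2x^3$. So $\deg J=4<6=\deg J_p$, and the lift is rejected.
\end{example}

\begin{remark}
In \cite[Algorithm~6]{BDLP}, all tests following \textsc{pTest} may thus be replaced by the comparison of $\deg J$ and $\deg J_p$ at an admissible test prime. There is no need to check that the lift is a Gr\"obner basis, is saturated, or has the right support. By Proposition \ref{prop:red}(1), a correct lift is rejected by only finitely many primes. For plane curves, $\deg\GG=\delta$. So if $\deg I=\deg I_p$, statement (2) then simply says that $\deg J=\deg J_p$ iff $I^\sat=\GG(\Gamma)$.
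\end{remark}

Even the computation of $\deg J$ can be avoided:

\begin{corollary}\label{cor:count}
Let $\Gamma$ and $I$ be as in Theorem \ref{thm:verify}, where the $F_l$ and $G_i$ have degree at most $d$ and $\ell^1$-norm at most $B$. Let $\mathcal P$ be a finite set of admissible primes with $I_p^\sat=\GG(\Gamma_p)$ for all $p\in\mathcal P$. If
\[
\prod_{p\in\mathcal P}p>B^{2\binom{2(r+1)d}{r}},
\]
then $I^\sat=\GG(\Gamma)$.
\end{corollary}

\begin{proof}
The generators of $J$ have degree at most $2d$ and $\ell^1$-norm at most $B^2$. By Lemma \ref{lem:rank}, $\deg J=\deg J_p$ for some $p\in\mathcal P$.
\end{proof}

\section{The coefficients of adjoint curves}\label{sec:size}

From now on, we consider plane curves.

\begin{notation}\label{not:plane}
Let $F\in\ZZ[X,Y,Z]$ be a primitive, absolutely irreducible form of degree $n\geq3$, and let $\Gamma\subset\PP^2_\QQ$ be the curve defined by $F$. Dehomogenization with respect to $Z$ is indicated by lower case letters. We set
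\[
\Lambda=\GG(\Gamma)_{n-2}\cap\ZZ[X,Y,Z]\quad\text{and}\quad\rho=\operatorname{rank}\Lambda .
\]
\end{notation}

\begin{remark}\label{rem:plane}
The following facts hold for absolutely irreducible plane curves over any perfect field (see \cite{Gor}, \cite[Ch.~IV]{Ser}). We have $\dim\OO_{\Gamma,P}/\mathcal C_P=\delta_P$. The differentials on $\ol\Gamma$ which are regular above an affine point $P$ are the elements of $\mathcal C_P\,\eta$, where $\eta=dx/f_y=-dy/f_x$. Hence $G\mapsto g\eta\otimes Z^{m-n+3}$ defines an isomorphism
\begin{equation}\label{eq:iso}
\GG_m\cong H^0\big(\ol\Gamma,\omega_{\ol\Gamma}(m-n+3)\big)\quad\text{for }m<n.
\end{equation}
In particular, $\GG_{n-3}$ has codimension $\delta(\Gamma)=\deg\GG$, so that $\GG$ is $(n-2)$-regular. It follows that $\GG=\langle\GG_{n-2}\rangle^\sat$ and $\dim\GG_{n-2}=\binom n2-\delta(\Gamma)$.
\end{remark}

\begin{theorem}\label{thm:size}
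The lattice $\Lambda$ has a basis $G_1,\dots,G_\rho$ with
\[
\|G_i\|\leq n^6\,\|F\|\quad\text{for all }i .
\]
\end{theorem}

For the proof, we compare $\|\cdot\|$ with a second norm. Let $\alpha$ be a form of type $(1,0)$ or $(0,1)$ on $\ol\Gamma(\CC)$ with values in a hermitian line bundle, given locally as $a\,dz$ or $a\,d\bar z$. We set
\[
\|\alpha\|_{L^2}^2=\frac{i}{2\pi}\int_{\ol\Gamma(\CC)}|a|^2\,dz\wedge d\bar z .
\]
Endow $\OO(1)$ with the Fubini--Study metric. Via \eqref{eq:iso}, we obtain the norm
\[
\|G\|_{L^2}^2=\frac{i}{2\pi}\int_{\ol\Gamma(\CC)}\frac{|g|^2\;\eta\wedge\bar\eta}{1+|x|^2+|y|^2}
\]
on $\GG_{n-2}\otimes\CC$.

\subsection{Comparing the norms}

\begin{lemma}\label{lem:norms}
For all $G\in\GG_{n-2}\otimes\CC$, we have $\|G\|^2\leq3n^5\,\|F\|^2\,\|G\|_{L^2}^2$.
\end{lemma}

\begin{proof}
The statement makes sense for $F$ with complex coefficients. The section $g\eta\otimes Z$ is, up to sign, the Poincar\'e residue of
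\[
\frac GF\,(X\,dY\wedge dZ-Y\,dX\wedge dZ+Z\,dX\wedge dY).
\]
So $\|G\|_{L^2}$ does not change if we apply an element of $\operatorname{SU}(3)$ to both $F$ and $G$. Letting this element tend to the identity, we see that it suffices to treat the case $\deg_yf=n$.

Let $\varphi\in\CC[y]$ have degree $n$, and let $c$ be a root of $\varphi$. If $|c|\leq1$, then $\varphi/(y-c)$ is the polynomial part of $\varphi\sum_{j=0}^{n-1}c^jy^{-j-1}$. If $|c|>1$, it is the truncation modulo $y^n$ of $-\varphi\sum_{j=0}^{n-1}c^{-j-1}y^j$. In either case,
\begin{equation}\label{eq:divide}
\|\varphi/(y-c)\|\leq n\,\|\varphi\|/\max(1,|c|).
\end{equation}
Now fix $x\in\CC$ with $|x|\leq1$ such that $f(x,\cdot)$ has distinct roots $y_1,\dots,y_n$. This excludes only finitely many points of the disc. By Lagrange interpolation,
\[
g(x,y)=\sum_{j=1}^n r_j\,\frac{f(x,y)}{y-y_j},\qquad r_j=\frac{g(x,y_j)}{f_y(x,y_j)} .
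\]
We have $\|f(x,\cdot)\|^2\leq(n+1)\|F\|^2$ and $1+|x|^2+|y_j|^2\leq3\max(1,|y_j|)^2$. Hence, by \eqref{eq:divide} and the Cauchy--Schwarz inequality,
\[
\|g(x,\cdot)\|^2\leq3n^3(n+1)\,\|F\|^2\sum_{j=1}^n\frac{|r_j|^2}{1+|x|^2+|y_j|^2}.
\]
Integrate over the unit disc with respect to $\frac i{2\pi}dx\wedge d\bar x$. The sum on the right contributes at most $\|G\|_{L^2}^2$. If $g=\sum g_{ab}x^ay^b$, the left hand side gives $\sum|g_{ab}|^2/(a+1)\geq\|G\|^2/(n-1)$.
\end{proof}

\subsection{Short differentials}

Let $\mathcal Y\subset\PP^2_\ZZ$ be defined by $F$, and let $\mathcal X\to\mathcal Y$ be a desingularization \cite[Sect.~8.3]{Liu}. So $\mathcal X$ is regular, projective and flat over $\ZZ$, with generic fiber $\ol\Gamma$. Let $\ol L$ be the pullback of $\OO(1)$ with its Fubini--Study metric. A bar over a bundle indicates a smooth hermitian metric invariant under complex conjugation, and $\deg$ refers to the generic fiber. We require four facts from arithmetic intersection theory on $\mathcal X$.

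\begin{enumerate}
\item[(A1)] If $\ol Q$ is a line bundle with a nonzero global section of norm at most $1$ everywhere, then $\ol L\cdot\ol Q\geq0$. In particular, $\ol L^2\geq0$. This holds since $\ol L$ has semipositive curvature and effective cycles have nonnegative Fubini--Study height \cite[Sect.~3.2]{BGS}.
\item[(A2)] (Hodge index theorem \cite{Fal,Mor2}.) If $\ol Q$ is a line bundle with $\deg Q=0$, then $\ol Q^2\leq0$.
\item[(A3)] (Bogomolov inequality of Miyaoka, Moriwaki, and Soul\'e; see \cite[Main Theorem]{Mor}.) If $\ol E$ is a bundle of rank two which is semistable on the geometric generic fiber, then $\hat c_1(\ol E)^2\leq4\,\hat c_2(\ol E)$.
\item[(A4)] (See \cite{Sou} and \cite[Sect.~7]{Mor}.) Let $0\to M\to E\to Q\otimes\mathcal I_T\to0$ be exact, where $\ol E$ is a bundle of rank two, $M$ and $Q$ are line bundles, and $T$ is a subscheme of codimension two or empty. Give $M$ and $Q$ the induced metrics, and let $\beta$ be the second fundamental form, a $(0,1)$-form with values in $M\otimes Q^{-1}$. Then $\hat c_1(\ol E)=\ol M+\ol Q$ and
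\[
\hat c_2(\ol E)=\ol M\cdot\ol Q+\log\#H^0(\OO_T)+\tfrac12\|\beta\|_{L^2}^2 .
\]
\end{enumerate}
The normalization in (A4) can be read off from the sequence $0\to\OO(-1)\to\OO^2\to\OO(1)\to0$ on $\PP^1_\ZZ$, for which $\hat c_2=0$, $\ol{\OO(1)}^2=\frac12$, and $\|\beta\|_{L^2}=1$.

Let $\Lambda'=H^0(\mathcal X,\omega_{\mathcal X/\ZZ}\otimes L)$, equipped with the $L^2$-norm. The next proposition is a variant of Soul\'e's vanishing theorem \cite[Thm.~2]{Sou}, which is stated for semistable surfaces and admissible metrics. We follow his argument.

\begin{proposition}\label{prop:soule}
Every nonzero vector of the dual lattice of $\Lambda'$ has norm at least $\mathrm e^{-1/2}$.
\end{proposition}

\begin{proof}
By Grothendieck duality \cite[Sect.~6.4]{Liu}, the dual lattice is $H^1(\mathcal X,L^{-1})$ modulo torsion. Over $\CC$, a section $s$ and a Dolbeault class $[\alpha]$ pair to $\pm\frac1{2\pi i}\int s\wedge\alpha$. Let $\xi\in H^1(\mathcal X,L^{-1})$ be non-torsion. Its dual norm is $\|\alpha\|_{L^2}$, where $\alpha$ is the unique representative of minimal norm. Consider the extension
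\[
0\to\OO_{\mathcal X}\to E\to L\to0
\]
defined by $\xi$. It does not split on the generic fiber.

Let $\ol L'$ be obtained from $\ol L$ by multiplying the norm by $\mathrm e^{-1/2}$. Then
\begin{equation}\label{eq:scale}
\ol L'\cdot\ol Q=\ol L\cdot\ol Q+\tfrac12\deg Q\ \text{ for all }\ol Q,\qquad(\ol L')^2=\ol L^2+n\geq n .
\end{equation}
Choose the smooth splitting of $E$ over $\CC$ whose $\bar\partial$-derivative is $\alpha$, and metrize $E$ as the orthogonal sum of the trivial hermitian bundle and $\ol L'$. By (A4),
\[
\hat c_1(\ol E)=\ol L'\quad\text{and}\quad\hat c_2(\ol E)=\tfrac{\mathrm e}2\,\|\alpha\|_{L^2}^2,
\]
where the norm of $\alpha$ still refers to $\ol L$. So we have to show that $\hat c_2(\ol E)\geq\frac12$.

If $E$ is semistable on the geometric generic fiber, then $\hat c_2(\ol E)\geq n/4$ by (A3) and \eqref{eq:scale}, and we are done.

Otherwise, the line subbundle of degree greater than $n/2$ is unique, hence defined over $\QQ$. Its saturation $M\subset E$ is reflexive of rank one on a regular scheme, hence invertible. We get a sequence as in (A4) with $d:=\deg Q<n/2$. The section $\OO_{\mathcal X}\to E\to Q$ has norm at most $1$, and is nonzero since $\deg M>0$. If $d=0$, it would be an isomorphism on the generic fiber and would split the extension there. So $d\geq1$. Moreover, $\ol L'\cdot\ol Q\geq d/2$ by (A1) and \eqref{eq:scale}. Applying (A2) to $n\ol Q-d\ol L'$ gives
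\[
\ol Q^2\leq\frac{2d}n\,\ol L'\cdot\ol Q-\frac{d^2}{n^2}(\ol L')^2 .
\]
Using (A4) and \eqref{eq:scale}, we conclude that
\[
\hat c_2(\ol E)\geq(\ol L'-\ol Q)\cdot\ol Q\geq\Big(1-\frac{2d}n\Big)\frac d2+\frac{d^2}{n}=\frac d2\geq\frac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
By adjunction, $\omega_{\mathcal Y/\ZZ}\cong\OO_{\mathcal Y}(n-3)$, with generator $\eta$ on the affine part. Dualizing the pullback $H^1(\mathcal Y,\OO(-1))\to H^1(\mathcal X,L^{-1})$, we get a map
\[
\Lambda'\to H^0(\mathcal Y,\OO(n-2))=\ZZ[X,Y,Z]_{n-2}
\]
which, over $\QQ$, is the inverse of \eqref{eq:iso}. Thus $\Lambda'$ is a sublattice of finite index in $\Lambda$.

By Banaszczyk's transference theorem \cite[Thm.~2.1]{Ban}, the last successive minimum of a Euclidean lattice of rank $\rho$, multiplied by the first minimum of its dual, is at most $\rho$. By Proposition \ref{prop:soule}, $\Lambda$ therefore contains $\rho$ independent forms with $\|G\|_{L^2}\leq\rho\sqrt{\mathrm e}$. Since $\rho\leq n^2/2$, Lemma \ref{lem:norms} shows that they satisfy
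\[
\|G\|\leq\sqrt{3\mathrm e}\,\rho\,n^{5/2}\|F\|\leq\tfrac32\,n^{9/2}\|F\| .
\]
Finally, the vectors of a Korkin--Zolotarev basis exceed the last minimum by a factor of at most $\frac12\sqrt{\rho+3}\leq n/2$ (see \cite[Thm.~2.1]{LLS}).
\end{proof}

\begin{example}
The exponent of $\|F\|$ cannot be lowered uniformly in $n$. For an integer $t\geq1$, let $F=Y^n-(X-tZ)^{n-1}Z$. The only singularity is $(t:0:1)$. Its value semigroup is generated by $n-1$ and $n$, so that
\[
\GG=\langle X-tZ,\,Y\rangle^{n-2}.
\]
Any set of integer forms generating $\GG$ up to saturation contains a form which restricts on $Y=0$ to a nonzero multiple of $(X-tZ)^{n-2}$. By Gauss' lemma, this form has a nonzero coefficient divisible by $t^{n-2}$. On the other hand, $\|F\|\leq(2t)^{n-1}+1$. Letting $t\to\infty$, we see that in degree $n$ the exponent must be at least $1-\frac1{n-1}$.
\end{example}

\section{Modular computation without verification}\label{sec:modular}

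We keep Notation \ref{not:plane}. To use Theorem \ref{thm:size}, we have to make sure that enough of the given primes preserve the delta invariant. For this, we attach an ideal to a basis of $\Lambda$ whose degree detects a jump of $\delta$.

\begin{lemma}\label{lem:wronski}
Let $F$ define an absolutely irreducible plane curve $\Gamma$ over a perfect field $k$. Let $G_1,\dots,G_\rho$ be forms of degree $m\geq1$, not all divisible by $F$, and set $I=\langle F,G_1,\dots,G_\rho\rangle$. Let $W$ be the ideal generated by $F$, the products of the $G_iG_j$ with the partial derivatives of $F$, and the determinants $\det(\nabla F,\nabla G_i,\nabla G_j)$. Then $W$ defines a finite scheme, and
\[
\deg W\geq2\deg\Delta(I)+\delta(\Gamma).
\]
If $\operatorname{char}k=0$ and $I^\sat=\GG(\Gamma)$, then $\deg W=5\,\delta(\Gamma)$.
\end{lemma}

\begin{proof}
A zero of $W$ is a zero of $I$ or a singular point of $\Gamma$, so there are only finitely many. We may assume that $k$ is algebraically closed. Let $A$ be the completed local ring at a point $P$, say with $Z\neq0$. Write $\mathcal C$ for its conductor, and choose $g\in IA$ with $g\ol A=I\ol A$. The derivation $\theta=f_y\partial_x-f_x\partial_y$ of $A$ extends to its total ring of fractions and satisfies $du=\theta(u)\eta$. By Remark \ref{rem:plane}, $\theta(\ol A)\subset\mathcal C$. In characteristic zero, $\theta(\ol A)=\mathcal C$, since power series can be integrated.

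Set $w(u,v)=u\theta(v)-v\theta(u)$. By Euler's formula, $WA$ is generated by the elements $g_ig_jf_x$, $g_ig_jf_y$, and $m\,w(g_i,g_j)$. Since $w(gu,gv)=g^2w(u,v)$, they all lie in $g^2\mathcal C$. By \eqref{eq:length},
\[
\dim A/g^2\mathcal C=\delta_P+2\dim\ol A/g\ol A,
\]
and the inequality follows by summation.

Now let $\operatorname{char}k=0$ and $IA=\mathcal C=g\ol A$. The identity
\[
w(ag_i,bg_j)=ab\,w(g_i,g_j)+g_ig_j\,w(a,b)\qquad(a,b\in A)
\]
shows that $WA$ contains $w(u,v)$ for all $u,v\in IA$. In particular, it contains $w(g,gv)=g^2\theta(v)$ for all $v\in\ol A$. Hence $WA=g^2\mathcal C$, which has colength $5\delta_P$ since $\dim\ol A/\mathcal C=2\delta_P$.
\end{proof}

Fix an ordering of the monomials of degree $n-2$. We represent a space of forms of this degree by its reduced row echelon matrix, without zero rows.

\begin{algorithm}[H]
\caption{Adjoint ideal of a plane curve, no verification}
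\label{alg}
\begin{algorithmic}[1]
\REQUIRE $F$ as in Notation \ref{not:plane}, and a finite set $\mathcal P$ of primes modulo which $F$ is absolutely irreducible, with $\prod_{p\in\mathcal P}p>(n^7\|F\|)^{125n^2}$.
\ENSURE A basis of $\GG(\Gamma)_{n-2}$.
\FORALL{$p\in\mathcal P$}
\STATE compute the echelon matrix $R(p)$ of $\GG(\Gamma_p)_{n-2}$, for instance by \cite[Algorithm~3]{BDLP}
\ENDFOR
\STATE keep the primes for which $R(p)$ has the largest number of rows
\STATE among these, keep the primes for which the sequence of pivot columns of $R(p)$ is lexicographically smallest
\RETURN the rows of the matrix obtained from the remaining $R(p)$ by Chinese remaindering and rational reconstruction
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:apriori}
Algorithm \ref{alg} is correct for every set $\mathcal P$ as specified in its input.
\end{theorem}

\begin{proof}
Write $B=n^7\|F\|$ and $\delta=\delta(\Gamma)$. Choose $G_1,\dots,G_\rho$ as in Theorem \ref{thm:size}, and form $I$ and $W$ as in Lemma \ref{lem:wronski}. Then $\deg W=5\delta$.

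Let $p\in\mathcal P$. Since $\Lambda$ is a direct summand of $\ZZ[X,Y,Z]_{n-2}$, the $G_i$ remain linearly independent modulo $p$. In particular, Lemma \ref{lem:wronski} applies to their reductions. For every $j\geq1$, we have
\[
(2j-1)\delta=\deg\big(I^j+\langle F\rangle\big)\leq\deg\big(I_p^j+I(\Gamma_p)\big)\leq j\deg\Delta(I_p).
\]
Here, the equality holds since $\mathcal C_P^j$ has colength $2j\delta_P$ in the normalization. The first inequality is Lemma \ref{lem:rank}. The second one follows from \eqref{eq:length}, since $I_p^j$ locally contains $g^j$. Letting $j\to\infty$, we get $\deg\Delta(I_p)\geq2\delta$, and thus
\[
\deg W_p\geq4\delta+\delta(\Gamma_p).
\]
So $\delta(\Gamma_p)>\delta$ implies $\deg W_p>\deg W$.

We have $\|G_i\|_1\leq n\|G_i\|\leq B$ and $n^3\|F\|_1\leq2n^4\|F\|\leq B$. The $\ell^1$-norms of the partial derivatives of a form add up to its degree times its $\ell^1$-norm. Hence the generators of $W$ have $\ell^1$-norm at most $B^3$. Their degree is at most $3n-5$, and $\binom{9n-15}2\leq41n^2$. By Lemma \ref{lem:rank}, the product of the primes in $\mathcal P$ with $\delta(\Gamma_p)>\delta$ is at most $B^{123n^2}$.

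By Remark \ref{rem:plane} and Proposition \ref{prop:red}(1), the first selection thus retains exactly the primes with $\delta(\Gamma_p)=\delta$, and their product exceeds $B^{2n^2}$. For these primes, the reductions of the $G_i$ form a basis of $\GG(\Gamma_p)_{n-2}$, by Proposition \ref{prop:red}(2) and a dimension count.

The maximal minors of the coefficient matrix of the $G_i$ are at most $B^{\rho}\leq B^{n^2/2}$ in absolute value. Over any field, the pivot columns are those of the lexicographically first nonzero maximal minor. Let $D_0$ be this minor over $\QQ$. Then the second selection retains exactly the primes not dividing $D_0$. Their product exceeds $B^{3n^2/2}>2B^{n^2}$.

By Cramer's rule, the entries of the echelon matrix $R$ of $\GG(\Gamma)_{n-2}$ are, up to sign, maximal minors divided by $D_0$. So $R$ reduces to $R(p)$ for all remaining primes. A fraction whose numerator and denominator are at most $B^{n^2/2}$ in absolute value is recovered by rational reconstruction from its residue modulo an integer greater than $2B^{n^2}$. Hence the algorithm returns the rows of $R$.
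\end{proof}

\begin{remark}
Suppose that $\Gamma$ has no singularities on $Z=0$, and use the degree reverse lexicographic ordering with $Z$ last. Then $Z$ is a nonzerodivisor modulo $\GG$, and $\GG+\langle Z\rangle$ contains all forms of degree $n-2$. So each element of the reduced Gr\"obner basis of $\GG$, multiplied by a power of $Z$, is a row of $R$. This basis can thus be read off from the output, and its numerators and denominators are at most $(n^6\|F\|)^\rho$.
\end{remark}

We have not tried to optimize the constant $125$. The order of the exponent, however, is the right one:

\begin{example}
Fix $n\geq3$. Choose $q\in\ZZ[x]$ of degree $n$ whose derivative has $n-1$ distinct integer roots, with distinct critical values $a_1,\dots,a_{n-1}$. A general choice of the roots will do, since the condition is Zariski open in the roots and holds over $\CC$ for $x^n-nx$. Choose an integer $\lambda\geq1$ such that the $(n-1)^2$ numbers $c_{ij}=\lambda a_j-a_i$ are distinct. For $t\in\ZZ$, let $F_t$ be the primitive form defining the curve
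\[
q(x)-\lambda q(y)+t=0 .
\]
For large $t$, this curve is smooth, so $\GG=\langle1\rangle$, and $\|F_t\|=O(t)$. There is a bound $p_0$, independent of $t$, such that a prime $p>p_0$ divides at most one of the numbers $t-c_{ij}$, and such that, if it divides one, the reduction of the curve has a single node as its only singularity. This reduction is then absolutely irreducible.

For an integer $u\geq1$, let $u^*$ be the product of its prime divisors greater than $p_0$. Then
\[
\sum_{u\leq T}\log\frac u{u^*}\leq T\Big(\sum_{p\leq p_0}\frac{\log p}p+\sum_p\sum_{l\geq2}\frac{\log p}{p^l}\Big)=O(T).
\]
Averaging over $T<t\leq2T$, we find a constant $c>0$ and arbitrarily large $t$ with
\[
\prod_{i,j}(t-c_{ij})^*\geq c\,\|F_t\|^{(n-1)^2}.
\]
Let $\mathcal P$ consist of the prime divisors of the left hand side, which is squarefree. For all $p\in\mathcal P$, the space $\GG(\Gamma_p)_{n-2}$ has codimension one, so lifting cannot give $\GG_{n-2}$. Hence Theorem \ref{thm:apriori} becomes false if the bound on the product of the primes is replaced by $C(n)\|F\|^\kappa$, for any $C(n)$ and any $\kappa<(n-1)^2$.
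\end{example}

\end{document}
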